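\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\mq}{\mathbb Q}
\newcommand{\mz}{\mathbb Z}
\newcommand{\HH}{\overline H}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cd}{cd}

\title[The Milnor conjecture for quaternionic forms]{Involutions of degree 8 and 12, and the Milnor conjecture for quaternionic skew-hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
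\subjclass[2020]{11E81, 11E72, 16W10}
\keywords{Cohomological invariant, algebra with involution, Witt group, Pfister form, conic}

\begin{document}

\begin{abstract}
Skew-hermitian forms over a quaternion algebra $Q$ have a sequence of cohomological invariants $e_n$, which begins with the discriminant, the Clifford invariant and the Arason invariant. Over an arbitrary field of characteristic different from $2$, and for every $n\geq3$, we determine the image of $e_n$ and we give generators for the group $I^n(Q)$ on which it is defined. The generators are Pfister multiples of two explicit families of forms, whose adjoint involutions have degree $8$ and $12$. For $n=3$, this is an analogue of Merkurjev's theorem for orthogonal involutions of index~$2$. We deduce that the invariant $f_3$ of Qu\'eguiner-Mathieu and Tignol, and each of its higher analogues, vanishes exactly on the sums of forms in $I^n(Q)$ that admit a quadratic splitting field. The last section shows that the generation theorem fails in every index larger than~$2$.
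\end{abstract}

\maketitle

\section{Introduction}

The Milnor conjecture on quadratic forms, proved in \cite{V} and \cite{OVV}, answers two questions about the invariants $e_n$. It says which values they take, namely all the Galois cohomology classes with $\mu_2$ coefficients. It also says which forms have trivial invariants below degree $n$, namely the sums of scaled $n$-fold Pfister forms. For $n=3$, the second statement is Merkurjev's theorem on forms with trivial discriminant and trivial Clifford invariant.

Both questions make sense for orthogonal involutions. In the first nonsplit case, the involutions are adjoint to skew-hermitian forms over a quaternion division algebra $Q$ with center $F$. Dejaiffe \cite{De} and Parimala, Sridharan and Suresh \cite{PSS} proved that the Witt group $W(Q)$ of these forms embeds in the Witt group of the function field $K$ of the conic of $Q$. Let $I^n(Q)$ be the inverse image of $I^nK$. Using the computation of the unramified cohomology of $K$ by Kahn, Rost and Sujatha \cite{KRS}, Berhuy \cite{Be} defined injective maps
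\[
e_n\colon I^n(Q)/I^{n+1}(Q)\longrightarrow M^n_Q(F),
\]
where $M^n_Q(F)$ is a quotient of a Galois cohomology group of $F$. The map $e_3$ is the invariant that Bayer-Fluckiger and Parimala \cite{BP} derived from the Rost invariant. For invariants in higher index, we refer to the recent work of Hu and Lourdeaux \cite{HL}.

Injectivity gives a classification, but it answers neither of the two questions. In degree~$3$, Qu\'eguiner-Mathieu and Tignol \cite{QT} computed $e_3$ on forms with a suitable binary factor, and found that it need not be represented by a class of order~$2$. They measured this defect by an invariant $f_3$, which is nonzero for the first time on involutions of degree~$12$. They also showed that $f_3$ vanishes if some quadratic extension splits both the algebra and the form, and that the converse is false.

In this paper, we answer both questions for all $n\geq3$, and we find that the forms studied in \cite{QT} account for all the others. Consider the forms
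\begin{equation}\label{eq:gens}
\pf{\lambda_1,\lambda_2}\qf{q}
\qquad\text{and}\qquad
\pf{1-q_1^2q_2^2q_3^2}\qf{q_1,q_2,q_3},
\end{equation}
where $\lambda_1$, $\lambda_2\in F^\times$, and $q$, $q_1$, $q_2$, $q_3$ are nonzero pure quaternions with $q_1^2q_2^2q_3^2\neq1$. Their adjoint involutions have degree $8$ and $12$. Our main result, Theorem~\ref{thm:gen}, states that \emph{the products of these forms by $(n-3)$-fold Pfister forms generate $I^n(Q)$}. Each involution of index $2$ with trivial discriminant and trivial Clifford invariant is thus Witt-equivalent to a sum of involutions of degree~$8$ and at most one involution of degree~$12$. The number of summands is bounded in terms of the degree alone, see Corollary~\ref{cor:three}.

The invariants $e_n$ and $f_n$ are introduced in \S\,\ref{sec:inv}. In \S\,\ref{sec:values}, we determine their images. In contrast with the split case, $e_n$ does not reach all the elements of order $2$: there is an obstruction in degree $n+2$, and Theorem~\ref{thm:image} shows that it is the only one. The obstruction comes from the fact that the quadratic forms on the conic attached to skew-hermitian forms take their values in a generator of the Picard group, and that the cohomology class of this generator is the Brauer class of $Q$. It is converted into explicit forms by the theorem of Orlov, Vishik and Voevodsky on annihilators of symbols.

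In \S\,\ref{sec:dec}, we pass from the graded group to the Witt group itself, in the spirit of the work of Arason and Elman \cite{AE} on quadratic forms. We then obtain the exact relation between $f_n$ and quadratic splitting (Corollary~\ref{cor:split}).

Our positive results are confined to index $2$, and the general problem remains open. In \S\,\ref{sec:high}, we show that the generation theorem does not extend to any larger index, but we do not have a substitute for it.

\subsection*{Notation}
The base field $F$ has characteristic different from $2$. For any extension $L$ of $F$, we write
\[
\HH^n(L)=H^n(L,\mu_2)\qquad\text{and}\qquad H^n(L)=H^n\bigl(L,\mq_2/\mz_2(n-1)\bigr).
\]
We use the results of \cite{V} and \cite{OVV} freely. In particular, $H^n(L,\mq_2/\mz_2(n))\simeq K_nL\otimes\mq_2/\mz_2$ is divisible, where $K_nL$ is the Milnor $K$-group, and $\HH^n(L)$ is the $2$-torsion subgroup of $H^n(L)$. The isomorphism $e_n\colon I^nL/I^{n+1}L\to\HH^n(L)$ maps the Pfister form $\pf{a_1,\dots,a_n}=\qf{1,-a_1}\cdots\qf{1,-a_n}$ to $(a_1)\cdots(a_n)$. The cohomology of a curve is \'etale cohomology.

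Except in \S\,\ref{sec:high}, we fix a quaternion division $F$-algebra $Q$, with Brauer class $[Q]\in\HH^2(F)$ and space of pure quaternions $Q^0$. For $n\geq2$, we set
\[
M^n_Q(F)=H^n(F)\big/[Q]\cdot\HH^{n-2}(F),
\]
and we let ${}_2M^n_Q(F)$ be its $2$-torsion subgroup. We let $W(Q)$ denote the Witt group of skew-hermitian forms over $Q$ with its canonical involution. It is a module over $W(F)$, additively generated by the forms $\qf q$ with $0\neq q\in Q^0$. As in \cite{QT}, the \emph{relative rank} of a form is the dimension of the underlying space over the division algebra, and its \emph{absolute rank} is the degree of the adjoint algebra with involution. Our references for involutions and quadratic forms are \cite{KMRT} and \cite{EKM}.

\section{Cohomological invariants of skew-hermitian forms}\label{sec:inv}

This section collects the known results that we need. Lemma~\ref{lem:nr} is taken from \cite{KRS}; we include its proof because the same spectral sequence is used in Lemma~\ref{lem:conic}.

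\subsection{Generic splitting}
Let $C\subset\mathbb P(Q^0)$ be the conic of pure quaternions with square zero, and let $K=F(C)$. Fix a nonzero linear form $\ell$ on $Q^0$. It vanishes on $C$ at a closed point $\infty$ of degree $2$, whose class generates $\Pic C\simeq\mz$. We choose a uniformizer at each closed point $p$, and we denote the one at $\infty$ by $\varpi$. We write $\partial_p$ for the second residue map $W(K)\to W(F(p))$, and also for the residue map in cohomology. Recall that $\partial_p(I^nK)\subset I^{n-1}F(p)$ and $\partial_p\circ e_n=e_{n-1}\circ\partial_p$.

Let $z\in Q^0_K$ be the generic point of $C$, normalized by $\ell(z)=1$. Then $zQ_Kz=Kz$. For a skew-hermitian space $(V,h)$, the equation
\[
h_K(\xi,\eta)=b_h(\xi,\eta)\,z\qquad(\xi,\eta\in V_Kz)
\]
defines a symmetric bilinear form $b_h$ on the $K$-vector space $V_Kz$, which corresponds to $h_K$ by Morita equivalence. For instance, $b_{\qf q}$ is similar to $\pf{q^2}$.

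The quaternion $z$ is integral with nonzero reduction at every $p\neq\infty$, and $\varpi z$ has the same property at $\infty$. Therefore, $b_h$ is unramified away from $\infty$, and $\qf\varpi b_h$ is unramified at $\infty$. These conditions characterize the forms $b_h$:

\begin{thm}[\cite{De}, \cite{PSS}, \cite{QTconic}]\label{thm:pss}
The $W(F)$-linear map $W(Q)\to W(K)$, $h\mapsto b_h$, is injective. Its image is the set of classes $\varphi$ such that
\[
\partial_p(\varphi)=0\ \text{ for all } p\neq\infty\qquad\text{and}\qquad\partial_\infty(\qf\varpi\varphi)=0.
\]
\end{thm}

We set
\[
I^n(Q)=\{h\in W(Q)\mid b_h\in I^nK\}.
\]
Thus $I^1(Q)=W(Q)$ and $I^mF\cdot I^n(Q)\subset I^{m+n}(Q)$. Since $F$ is algebraically closed in $K$, and the kernel of $\Br F\to\Br K$ is generated by $[Q]$, the group $I^3(Q)$ consists of the forms with trivial discriminant and trivial Clifford invariant. These forms have even relative rank, by \cite[(9.12)]{KMRT}.

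\subsection{Annihilators of symbols}

\begin{thm}[Orlov--Vishik--Voevodsky {\cite[Th.~2.1 and 3.3]{OVV}}]\label{thm:ovv}
\leavevmode
\begin{enumerate}
\item[(i)] The kernel of $\HH^n(F)\to\HH^n(K)$ is $[Q]\cdot\HH^{n-2}(F)$.
\item[(ii)] Let $\pi$ be an $m$-fold Pfister form over $F$, and let $x\in\HH^n(F)$ with $n\geq1$. If $x\cdot e_m(\pi)=0$, then $x=\sum_i(\lambda_i)\cdot y_i$, where $y_i\in\HH^{n-1}(F)$ and each $\lambda_i\in F^\times$ is represented by $\pi$.
\end{enumerate}
\end{thm}

For (i) in positive characteristic, see \cite{MS}. Assertion (ii) says that the annihilator of a nonzero symbol is generated in degree $1$, and this passes from characteristic zero to positive characteristic. Indeed, $F$ is then the residue field of a complete discretely valued field $\widehat F$ of characteristic zero, and the graded ring $\HH^*(F)$ is a retract of $\HH^*(\widehat F)$.

\begin{lem}\label{lem:bock}
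The connecting map $\HH^n(F)\to\HH^{n+1}(F)$ of the exact sequence $1\to\mu_2\to\mu_4^{\otimes(n-1)}\to\mu_2\to1$ is the multiplication by $(-1)$. If $f\in\HH^n(F)$ lies in $2H^n(F)$, then $(-1)\cdot f=0$.
\end{lem}

\begin{proof}
The classes of the extensions $\mu_4^{\otimes(n-1)}$ and $\mu_4^{\otimes n}$ of $\mu_2$ by $\mu_2$ differ by the character $(-1)$. The connecting map of the second one vanishes on $\HH^n(F)$, because symbols lift to $H^n(F,\mu_4^{\otimes n})$. This proves the first assertion. If $f=2c$, then $4c=0$, so $c$ comes from a class in $H^n(F,\mu_4^{\otimes(n-1)})$. The reduction of this class modulo $2$ is $f$, hence the connecting map kills~$f$.
\end{proof}

\subsection{The cohomology of the conic}
Over a separable closure, $C$ is a projective line. Its Hochschild--Serre spectral sequences thus have two nonzero rows, in degrees $0$ and~$2$.

\begin{lem}[\cite{KRS}]\label{lem:nr}
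For $n\geq2$, scalar extension identifies $M^n_Q(F)$ with the group of classes in $H^n(K)$ that are unramified at every closed point of $C$.
\end{lem}

\begin{proof}
A class in $H^n(F)$ that vanishes over $K$ also vanishes over the quadratic extension $F(\infty)$, so it is killed by $2$. Injectivity now follows from Theorem~\ref{thm:ovv}(i).

By localization, an unramified class is the restriction of an element in the middle term of the exact sequence
\[
H^n(F)\to H^n\bigl(C,\mq_2/\mz_2(n-1)\bigr)\to H^{n-2}\bigl(F,\mq_2/\mz_2(n-2)\bigr).
\]
For $y$ in the right-hand group, the Gysin image of $y_{F(\infty)}$ vanishes over $K$ and is mapped to $2y$. As the right-hand group is divisible, we may subtract such an element and obtain a class that comes from $H^n(F)$.
\end{proof}

\begin{lem}\label{lem:conic}
\leavevmode
\begin{enumerate}
\item[(i)] The cycle class $\cl(\infty)\in H^2(C,\mu_2)$ is the image of $[Q]$.
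\item[(ii)] The kernel of $\HH^{m}(F)\to H^m(C,\mu_2)$ is $(-1)\cdot[Q]\cdot\HH^{m-3}(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectral sequence with $\mu_2$ coefficients gives an exact sequence of $\HH^*(F)$-modules
\[
H^{m-1}(C,\mu_2)\to\HH^{m-3}(F)\xrightarrow{\ d\ }\HH^m(F)\to H^m(C,\mu_2).
\]
Hence $d$ is the multiplication by $\varepsilon=d(1)\in\HH^3(F)$, and $\HH^2(F)$ embeds in $H^2(C,\mu_2)$. The image of $[Q]$ is therefore a nonzero element in the kernel of $H^2(C,\mu_2)\to\Br K$. This kernel is $\Pic C/2=\{0,\cl(\infty)\}$, which proves (i).

For (ii), we have to show that $\varepsilon=(-1)\cdot[Q]$. The class $\cl(\infty)$ lifts to the cycle class $\gamma\in H^2(C,\mu_4)$. By (i) and Lemma~\ref{lem:bock}, it follows that $(-1)\cdot[Q]$ vanishes on $C$, so it is equal to $0$ or to $\varepsilon$. It remains to see that $\varepsilon=0$ if $(-1)\cdot[Q]=0$. In this case $[Q]$ lifts to some $\alpha\in H^2(F,\mu_4)$, and $\gamma-\alpha_C$ is the image of some $\eta\in H^2(C,\mu_2)$. Over a separable closure, $\gamma-\alpha_C$ becomes $2\in\mz/4\mz$. Thus $\eta$ is mapped to $1\in\HH^0(F)$, and $d(1)=0$.
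\end{proof}

\subsection{The invariants $e_n$ and $f_n$}
Let $n\geq2$ and $h\in I^n(Q)$. The class $e_n(b_h)=e_n(\qf\varpi b_h)$ is unramified at every closed point of $C$. By Lemma~\ref{lem:nr}, it is the image of a unique element
\[
e_n(h)\in{}_2M^n_Q(F).
\]
This is Berhuy's invariant. It is a homomorphism with kernel $I^{n+1}(Q)$.

If $c\in H^n(F)$ represents $e_n(h)$, then $2c$ belongs to $[Q]\cdot\HH^{n-2}(F)$ and does not depend on the choice of $c$. In view of Lemma~\ref{lem:bock}, we may extend \cite[Def.~2.4]{QT} as follows.

\begin{defi}
Let
\[
T^n=\{f\in[Q]\cdot\HH^{n-2}(F)\mid(-1)\cdot f=0\}.
\]
The homomorphism $f_n\colon I^n(Q)\to T^n$ is defined by $f_n(h)=2c$, where $c\in H^n(F)$ is any representative of $e_n(h)$.
\end{defi}

For $n=3$, these are the invariants of \cite{QT}, since the two definitions of $e_3$ agree over $K$. Scalar extension to $K$ also shows that for $\pi=\pf{a_1,\dots,a_m}$ we have
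\begin{equation}\label{eq:linear}
e_{m+n}(\pi h)=\{a_1,\dots,a_m\}\cdot e_n(h)\quad\text{and}\quad f_{m+n}(\pi h)=e_m(\pi)\cdot f_n(h).
\end{equation}

\section{The values of the invariants}\label{sec:values}

Throughout this section, $n\geq3$. The main result is Theorem~\ref{thm:image}. We first construct forms with prescribed invariants, and then show that no other values occur.

\subsection{Forms of absolute rank $8$ and $12$}
Let $S^n\subset\HH^n(F)$ be the subgroup generated by the classes $(q^2)\cdot y$, with $0\neq q\in Q^0$ and $y\in\HH^{n-1}(F)$. It contains $[Q]\cdot\HH^{n-2}(F)$. For an $(n-1)$-fold Pfister form $\pi$, the form $\pi\qf q$ lies in $I^n(Q)$, and
\begin{equation}\label{eq:rankone}
e_n(\pi\qf q)\ \text{ is represented by }\ (q^2)\cdot e_{n-1}(\pi).
\end{equation}
Hence $f_n$ vanishes on $I^{n-1}F\cdot W(Q)$, and $e_n$ maps this group onto the image of $S^n$ in $M^n_Q(F)$.

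We will use the fact that every $u\in Q^\times$ is a product of two pure quaternions. Indeed, there exists a nonzero $q\in Q^0$ with $\Trd(qu)=0$, and $u=q^{-1}(qu)$. It follows that $u$ is also a product of three pure quaternions.

\begin{lem}\label{lem:S}
A class $x\in\HH^n(F)$ lies in $S^n$ if and only if
\[
x\cdot[Q]\in(-1)\cdot[Q]\cdot\HH^{n-1}(F).
\]
\end{lem}

\begin{proof}
For nonzero $q\in Q^0$ we have $q^2=-\Nrd(q)$, so $(q^2)\cdot[Q]=(-1)\cdot[Q]$. The condition is therefore necessary.

Conversely, suppose $\bigl(x-(-1)\cdot y\bigr)\cdot[Q]=0$. By Theorem~\ref{thm:ovv}(ii), the class $x$ lies in the ideal generated by $(-1)$ and the classes $(\Nrd u)$, for $u\in Q^\times$. If $u=q_1q_2$ with $q_1$, $q_2\in Q^0$, then $(\Nrd u)=(q_1^2)+(q_2^2)$. Moreover, $(-1)=(\Nrd q)+(q^2)$ for any nonzero $q\in Q^0$. Thus $x\in S^n$.
\end{proof}

Now, let $q_1$, $q_2$, $q_3\in Q^0$ be nonzero, and assume that $\delta=q_1^2q_2^2q_3^2$ is different from~$1$. We set
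\[
g(q_1,q_2,q_3)=\pf{1-\delta}\qf{q_1,q_2,q_3}.
\]
The form $\qf{q_1,q_2,q_3}$ has absolute rank $6$ and discriminant $\delta$, and $1-\delta$ is the norm of the element $1+\sqrt\delta$ of its discriminant extension. Therefore, \cite[Prop.~2.6]{QT} yields
\begin{equation}\label{eq:twelve}
g(q_1,q_2,q_3)\in I^3(Q)\qquad\text{and}\qquad f_3\bigl(g(q_1,q_2,q_3)\bigr)=(1-\delta)\cdot[Q].
\end{equation}
Let $G^n\subset I^n(Q)$ be the subgroup generated by the forms $\pi\cdot g(q_1,q_2,q_3)$, where $\pi$ is an $(n-3)$-fold Pfister form. Note that
\begin{equation}\label{eq:Gn}
G^n\subset I^{n-2}F\cdot W(Q).
\end{equation}

\begin{prop}\label{prop:f}
We have $f_n(G^n)=T^n$. Every nonzero element of $T^3$ is the invariant $f_3$ of a single form $g(q_1,q_2,q_3)$.
\end{prop}

\begin{proof}
Let $(\lambda)\cdot[Q]$ be a nonzero element of $T^3$, and let $n_Q$ be the norm form of $Q$. Since $(\lambda)\cdot(-1)\cdot[Q]=0$, the Pfister form $\qf{1,1}n_Q$ represents $\lambda$. Write $\lambda=\Nrd(u)+\Nrd(v)$. Both $u$ and $v$ are nonzero, because $\lambda$ is not a reduced norm. Choose $q_1$, $q_2$, $q_3\in Q^0$ with $u^{-1}v=q_1q_2q_3$, and let $\delta=q_1^2q_2^2q_3^2=-\Nrd(u^{-1}v)$. Then
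\[
\lambda=\Nrd(u)(1-\delta).
\]
So $\delta\neq1$, and \eqref{eq:twelve} gives $f_3\bigl(g(q_1,q_2,q_3)\bigr)=(\lambda)\cdot[Q]$.

In general, let $y\cdot[Q]\in T^n$, where $y$ has degree $n-2\geq1$. The class $y$ annihilates the symbol $(-1)\cdot[Q]$. By Theorem~\ref{thm:ovv}(ii), it is a sum of products $y_i\cdot(\lambda_i)$, where $y_i$ is a symbol of degree $n-3$ and $(\lambda_i)\cdot[Q]\in T^3$. We conclude by the first part and \eqref{eq:linear}.
\end{proof}

\subsection{The obstruction in degree $n+2$}

\begin{prop}\label{prop:obs}
Let $h\in I^n(Q)$. If $f_n(h)=0$, then every representative of $e_n(h)$ lies in $S^n$.
\end{prop}

\begin{proof}
Let $x$ be a representative. It lies in $\HH^n(F)$, since $2x=f_n(h)=0$. Pick $\varphi\in I^nF$ with $e_n(\varphi)=x$. Then
\[
\psi=b_h-\varphi_K\in I^{n+1}K.
\]
We compute the residues of $e_{n+1}(\psi)$. They vanish at every $p\neq\infty$, where $b_h$ and $\varphi_K$ are unramified. At $\infty$, the form $\qf\varpi b_h$ is unramified, and $\partial_\infty(\psi)=\partial_\infty(b_h)$ is its specialization. As $e_n$ commutes with specialization and $e_n(\qf\varpi b_h)=x_K$, we get
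\[
\partial_\infty\bigl(e_{n+1}(\psi)\bigr)=x_{F(\infty)}.
\]
Now consider the localization sequence
\[
\HH^{n+1}(K)\to\bigoplus_p\HH^n\bigl(F(p)\bigr)\to H^{n+2}(C,\mu_2).
\]
It shows that the Gysin image of $x_{F(\infty)}$ is zero. By the projection formula and Lemma~\ref{lem:conic}(i), this image is $x_C\cdot\cl(\infty)=(x\cdot[Q])_C$. Hence $x\cdot[Q]\in(-1)\cdot[Q]\cdot\HH^{n-1}(F)$ by Lemma~\ref{lem:conic}(ii), and Lemma~\ref{lem:S} completes the proof.
\end{proof}

\begin{thm}\label{thm:image}
For every $n\geq3$, there are exact sequences
\[
0\to\frac{S^n}{[Q]\cdot\HH^{n-2}(F)}\to\frac{I^n(Q)}{I^{n+1}(Q)}\xrightarrow{\ f_n\ }T^n\to0
\]
and
\[
0\to\frac{I^n(Q)}{I^{n+1}(Q)}\xrightarrow{\ e_n\ }{}_2M^n_Q(F)\to\frac{[Q]\cdot\HH^n(F)}{(-1)\cdot[Q]\cdot\HH^{n-1}(F)}\to0.
\]
In the second sequence, the class of an element $x\in\HH^n(F)$ is mapped to the class of $x\cdot[Q]$. Moreover,
\begin{equation}\label{eq:graded}
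I^n(Q)=G^n+\ker f_n\qquad\text{and}\qquad\ker f_n=I^{n-1}F\cdot W(Q)+I^{n+1}(Q).
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:obs} and \eqref{eq:rankone}, the group $\ker f_n$ and its subgroup $I^{n-1}F\cdot W(Q)$ have the same image under $e_n$, namely $S^n/[Q]\cdot\HH^{n-2}(F)$. Together with Proposition~\ref{prop:f}, this gives the first sequence and \eqref{eq:graded}.

Doubling representatives yields an exact sequence
\[
0\to\frac{\H H^n(F)}{[Q]\cdot\HH^{n-2}(F)}\to{}_2M^n_Q(F)\to T^n,
\]
in which the numerator of the first term is $\HH^n(F)$. The composition of $e_n$ with the last map is $f_n$, which is onto. Therefore the cokernel of $e_n$ is $\HH^n(F)/S^n$. By Lemma~\ref{lem:S}, multiplication by $[Q]$ identifies this group with the last term of the second sequence.
\end{proof}

\begin{ex}
If $\cd_2F\leq n+1$, then $e_n$ is an isomorphism onto ${}_2M^n_Q(F)$. In particular, when $\cd_2F\leq4$, every element of order $2$ in $M^3_Q(F)$ is the Arason invariant of an orthogonal involution. On the other hand, over the field $F((t_1))\cdots((t_n))$, the class of $(t_1)\cdots(t_n)$ is not a value of $e_n$. Indeed, the iterated residue maps $(t_1)\cdots(t_n)\cdot[Q]$ to $[Q]\neq0$, and it kills the product of $(-1)\cdot[Q]$ by any class of degree $n-1$.
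\end{ex}

\section{Additive decompositions and quadratic splitting}\label{sec:dec}

\subsection{Generators of $I^n(Q)$}
Repeated use of \eqref{eq:graded} decomposes a form up to an error term in $I^m(Q)$, with $m$ as large as we wish. The next lemma allows us to dispose of this term, even over formally real fields.

\begin{lem}\label{lem:stable}
If $F$ is finitely generated over its prime field, then $I^{m+1}(Q)=2I^m(Q)$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
There is an integer $c$ such that $\cd_2L(\sqrt{-1})<c$ for $L=K$ and for every finite extension $L$ of $F$. For these fields we have $I^cL(\sqrt{-1})=0$. It follows that $I^mL$ is torsion-free and $I^{m+1}L=2I^mL$ for all $m\geq c$, see \cite[\S35]{EKM}.

Let $m\geq c+1$ and $h\in I^{m+1}(Q)$. Write $b_h=2\varphi$ with $\varphi\in I^mK$. For $p\neq\infty$, the residue $\partial_p(\varphi)\in I^{m-1}F(p)$ is killed by $2$, hence it is zero. For the same reason, $\partial_\infty(\qf\varpi\varphi)=0$. By Theorem~\ref{thm:pss}, we have $\varphi=b_{h'}$ for some $h'\in I^m(Q)$, and $h=2h'$. The reverse inclusion is clear, since $2=\pf{-1}$ in $W(F)$.
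\end{proof}

\begin{thm}\label{thm:gen}
For every $n\geq3$, the kernel of $f_n\colon I^n(Q)\to T^n$ is $I^{n-1}F\cdot W(Q)$, and
\[
I^n(Q)=I^{n-1}F\cdot W(Q)+G^n.
\]
Thus $I^n(Q)=I^{n-3}F\cdot I^3(Q)$, and this group is generated by the products of the forms \eqref{eq:gens} by $(n-3)$-fold Pfister forms.
\end{thm}

\begin{proof}
In view of \eqref{eq:graded}, the first two assertions follow from the inclusion
\[
I^{n+1}(Q)\subset I^{n-1}F\cdot W(Q).
\]
To prove it, let $h\in I^{n+1}(Q)$. An expression of $b_h$ as a sum of scaled $(n+1)$-fold Pfister forms involves only finitely many elements of $F$. We may therefore assume that $F$ is finitely generated over its prime field.

By \eqref{eq:graded} and \eqref{eq:Gn}, we have
\[
I^m(Q)\subset I^{m-2}F\cdot W(Q)+I^{m+1}(Q)\qquad\text{for all }m\geq3.
\]
Applying this for $m=n+1$, $n+2$, \dots, we obtain $h\in I^{n-1}F\cdot W(Q)+I^m(Q)$ for every $m$. When $m$ is large enough, Lemma~\ref{lem:stable} gives
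\[
I^m(Q)\subset2^{n-1}W(Q)\subset I^{n-1}F\cdot W(Q),
\]
and the inclusion is proved. The last assertion follows, because $I^{n-1}F\cdot W(Q)$ is generated by the forms $\pi\qf q$, where $\pi$ is an $(n-1)$-fold Pfister form.
\end{proof}

For $n=3$, the decomposition can be made more precise.

\begin{cor}\label{cor:three}
For every integer $r$ there is an integer $N(r)$, independent of $F$ and $Q$, with the following property. Let $h$ be a skew-hermitian form of relative rank $r$ over $Q$, with trivial discriminant and trivial Clifford invariant. Then
\[
h=g+\sum_{i=1}^{s}\pf{\lambda_i,\mu_i}\qf{p_i}\qquad\text{in }W(Q),
\]
where $s\leq N(r)$, the $p_i$ are nonzero pure quaternions, $\lambda_i$, $\mu_i\in F^\times$, and $g$ is either zero or one of the forms $g(q_1,q_2,q_3)$. One may take $g=0$ if and only if $f_3(h)=0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:f}, we may choose $g$ so that $f_3(g)=f_3(h)$, with $g=0$ if $f_3(h)=0$. Then $h-g\in I^2F\cdot W(Q)$ by Theorem~\ref{thm:gen}. This gives a decomposition for some $s$, and the last assertion.

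Suppose there is no bound on $s$. We may then find examples $(F_j,Q_j,h_j)$ of relative rank $r$, where $h_j$ requires more than $j$ summands. Replacing $h_j$ by $h_j\perp(-g_j)$, with $g_j$ as above, and passing to a subsequence, we may assume that the $h_j$ all have the same rank and satisfy $f_3(h_j)=0$.

Form a nonprincipal ultraproduct $(F,Q,h)$. The algebra $Q$ is a division algebra. The Clifford algebra of $h$ is the ultraproduct of those of the $h_j$, so $h\in I^3(Q)$. The first part of the proof gives a decomposition of $h$. Adding hyperbolic forms, we may express it by an isometry, hence by finitely many polynomial equations and inequations. It therefore yields decompositions of infinitely many $h_j$, all of the same length. If it has $g=0$, we have a contradiction. Otherwise $f_3(g)=(1-\delta)\cdot[Q]\neq0$, which means that $1-\delta$ is not represented by $n_Q$. This condition is also inherited for almost all $j$ in the sense of the ultrafilter, contradicting $f_3(h_j)=0$.
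\end{proof}

Each summand is covered by \cite[Prop.~2.6]{QT}. Thus the Arason invariant of any involution of index $2$ is a sum of a bounded number of terms given by that formula.

\subsection{Quadratic splitting}
We say that a quadratic extension $L$ of $F$ is a \emph{quadratic splitting field} of $h$ if $Q_L$ is split and $h_L$ is hyperbolic. The examples in \cite[\S5.3]{QT} have trivial $f_3$ and no quadratic splitting field. The next result shows that the two conditions nevertheless generate the same subgroup.

\begin{cor}\label{cor:split}
Let $n\geq3$ and $h\in I^n(Q)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f_n(h)=0$;
\item[(b)] $h$ is Witt-equivalent to a sum of forms $\pi_i\qf{p_i}$, where the $\pi_i$ are $(n-1)$-fold Pfister forms;
\item[(c)] $h$ is Witt-equivalent to a sum of forms in $I^n(Q)$, each of which has a quadratic splitting field.
\end{enumerate}
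\end{cor}

\begin{proof}
Theorem~\ref{thm:gen} gives (a)$\Rightarrow$(b). The field $F(p_i)$ is a quadratic splitting field of $\pi_i\qf{p_i}$, so (b)$\Rightarrow$(c).

For (c)$\Rightarrow$(a), we use the corestriction argument of \cite[Prop.~2.5]{QT}. Since $f_n$ is additive, we may assume that $h$ has a quadratic splitting field $L$. A representative $c$ of $e_n(h)$ vanishes over $L(C)$, which is purely transcendental over $L$. Hence $c_L=0$, and $f_n(h)=2c=0$.
\end{proof}

\begin{rem}
The second family of generators cannot be replaced by forms of smaller rank. Let $h\in I^n(Q)$ be nonzero and anisotropic, of absolute rank less than $3\cdot2^{n-1}$. Then $b_h$ is anisotropic by \cite{PSS}. It has dimension $2^n$ by Vishik's gap theorem (see \cite{Ka}), so it is similar to a Pfister form. By a theorem of Becher \cite{Bec}, we have $h\simeq\pi\qf q$ for some $(n-1)$-fold Pfister form $\pi$, and $f_n(h)=0$.

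On the other hand, $f_n$ is nonzero in general. If $-1$ is a square in $F$, then $T^n=[Q]\cdot\HH^{n-2}(F)$, and this group becomes nonzero after adjoining $n-2$ indeterminates.
\end{rem}

\section{Algebras of higher index}\label{sec:high}

Let $D$ be a central division $F$-algebra with an orthogonal involution, and let $W(D)$ be the Witt group of hermitian forms over $D$. We define $I^n(D)$ as above, by extending scalars to the function field of the Severi--Brauer variety of $D$. If $D$ is a quaternion algebra, Theorem~\ref{thm:gen} and \eqref{eq:Gn} give
\begin{equation}\label{eq:incl}
I^n(D)\subset I^{n-2}F\cdot W(D).
\end{equation}

\begin{prop}
For all $m\geq2$ and $n\geq3$, there is a division algebra $D$ of degree $2^m$ for which \eqref{eq:incl} is false.
\end{prop}

\begin{proof}
We first find, over some field $k$, a division algebra $D_0$ of degree $2^m$ and a form $g\in I^3(D_0)$ of odd relative rank.

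If $m\geq3$, take for $D_0$ a generic tensor product of $m$ quaternion algebras. Let $g$ be a form of relative rank $1$ whose adjoint is a tensor product of orthogonal involutions on the factors. Then $g\in I^m(D_0)$ by \cite{Bec}.

If $m=2$, let $k=\mq(t)$, and consider the form $\qf{i,\ i+j,\ i+2j+3ij}$ over $Q_1=(-1,-1)_k$. Its adjoint involution $\sigma_1$ has degree $6$ and discriminant $-7$. Let $\sigma_2$ be an orthogonal involution of discriminant $t$ on $Q_2=(-7,t)_k$. By Tao's computation \cite{Tao}, the involution $\sigma_1\otimes\sigma_2$ has trivial discriminant, and one component of its Clifford algebra has Brauer class $(-7)\cdot(t)+[Q_2]=0$. As $-7$ is a $2$-adic square, the algebra $(-1,-1)$ is not split by $\mq(\sqrt{-7})$. Hence $D_0=Q_1\otimes Q_2$ is a division algebra, and $\sigma_1\otimes\sigma_2$ is adjoint to a form $g\in I^3(D_0)$ of relative rank~$3$.

Now let $s=n-3$, $F=k((t_1))\cdots((t_s))$ and $D=(D_0)_F$. The form $h=\pf{t_1,\dots,t_s}\,g$ lies in $I^n(D)$. Let $\Gamma\simeq(\mz/2\mz)^s$ be the group generated by the square classes of the $t_i$. By Springer's theorem for complete fields and its hermitian version \cite{La}, we have
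\[
W(F)=W(k)[\Gamma]\qquad\text{and}\qquad W(D)=W(D_0)[\Gamma].
\]
Taking dimensions and relative ranks of the coefficients modulo $2$, we obtain a ring homomorphism $W(F)\to\mathbb F_2[\Gamma]$ and a compatible module homomorphism $W(D)\to\mathbb F_2[\Gamma]$. The first one maps $IF$ to the augmentation ideal, whose $(s+1)$-st power is zero. Hence the second one kills $I^{n-2}F\cdot W(D)$. However, it maps $h$ to $(1+t_1)\cdots(1+t_s)\neq0$.
\end{proof}

\end{document}
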